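\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ba}{\backslash}
\newcommand{\bc}{\mathit{bc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{Irreducibility of the Tutte polynomial of a graph embedded in an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed surfaces in which the ribbon graph polynomial of an embedded graph is irreducible whenever the graph is not a join. They are the orientable surfaces and the Klein bottle. In every other surface there are simple 2-connected graphs whose polynomials have arbitrarily many factors. We also prove two extensions of the orientable theorem that hold in all surfaces. For any delta-matroid, the factors of the Tutte polynomial that involve no square roots are exactly those coming from its even components. The transition polynomial of an embedded graph, or of a tight multimatroid, is irreducible if and only if the graph or multimatroid does not decompose.

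\smallskip
\noindent
\textbf{Mathematics Subject Classifications:} 05C31, 05B35, 05C10

\smallskip
\noindent
\textbf{Keywords:} delta-matroid, irreducible, Klein bottle, multimatroid, ribbon graph polynomial, transition polynomial, Tutte polynomial
\end{abstract}

\section{Introduction}

For a graph or matroid with element set $E$ and rank function $r$, the \emph{Tutte polynomial} is
\[ T(x,y):=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)}.\]
It is multiplicative over the components of a matroid. Settling a conjecture of Brylawski~\cite{Bry}, Merino, de~Mier and Noy~\cite{MdMN} proved that it factorises no further: the Tutte polynomial of a connected matroid is irreducible.

\smallskip
Now let $\bG=(V,E)$ be a graph cellularly embedded in a closed surface. Write $\gamma(A)$ for the Euler genus of a neighbourhood of the subgraph $(V,A)$, and put $\sigma(A):=r(A)+\frac12\gamma(A)$. The \emph{ribbon graph polynomial}, a two-variable form of the Bollob\'as--Riordan polynomial~\cite{BR}, is
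\[ R(\bG):=\sum_{A\subseteq E}(x-1)^{\sigma(E)-\sigma(A)}(y-1)^{|A|-\sigma(A)}.\]
It is multiplicative over disjoint unions and joins. Ellis-Monaghan, Goodall, Moffatt, Noble and Vena~\cite{EGMNV} proved that if the surface is \emph{orientable}, then $R(\bG)$ is irreducible over $\bC[x,y]$ exactly when $\bG$ is connected and not a join. We investigate what happens without orientability.

In a non-orientable surface $\sigma$ takes half-integer values, so $R(\bG)$ is a polynomial in
\[ X:=\sqrt{x-1}\qquad\text{and}\qquad Y:=\sqrt{y-1}.\]
Throughout, we view $\bC[x,y]$ as a subring of $\bC[X,Y]$. Our main result decides the question for every surface.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed connected surface.
\begin{enumerate}
\item Suppose that $\Sigma$ is orientable or is the Klein bottle, and let $\bG$ be a graph with at least two edges embedded in $\Sigma$. Then $R(\bG)$ is irreducible over $\bZ[X,Y]$ (or $\bC[X,Y]$) if and only if $\bG$ is not a join.
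\item Suppose that $\Sigma$ is any other surface. Then for every $m$ there is a simple $2$-connected graph $\bG$ embedded in $\Sigma$ such that $R(\bG)$ is a product of $m$ non-constant polynomials in $\bZ[X,Y]$.
\end{enumerate}
\end{theorem}

A 2-connected simple graph is never a join, so the equivalence in~(1) holds for precisely the surfaces listed there. Even for orientable surfaces, (1) says more than~\cite{EGMNV}, since the ring is larger. Two edges are needed because a plane loop has polynomial $y=(Y+i)(Y-i)$.

\medskip
The theorem of~\cite{EGMNV} is deduced from one about the Tutte polynomial $T(D)$ of an \emph{even} delta-matroid $D$, evenness being the counterpart of orientability. Our second result extends that theorem to all delta-matroids. It shows that the unexpected factors in Theorem~\ref{main}(2) must involve the square roots.

\begin{theorem}\label{main2}
Let $D$ be any delta-matroid, and let $D_1,\ldots,D_s$ be its even components. Then each $T(D_j)$ is irreducible over $\bC[x,y]$, and an element of $\bC[x,y]$ divides $T(D)$ if and only if it divides $T(D_1)\cdots T(D_s)$.

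In particular, if $D$ is connected, then $T(D)$ has no non-constant proper factor in $\bC[x,y]$. The same is therefore true of $R(\bG)$ whenever $\bG$ is connected and not a join, in any surface.
\end{theorem}

The sum defining $R(\bG)$ allows each edge two states, deleted or kept. The \emph{topological transition polynomial} $Q(\bG;a,b,c,t)$ of~\cite{EMM} allows a third, in which the edge is kept with a half-twist (see Section~\ref{ss:rg}). It specialises to $R(\bG)$, up to a monomial. With this third state the exceptional surfaces disappear.

\begin{theorem}\label{main3}
Let $\bG$ be a graph without isolated vertices embedded in any closed surface. Then $Q(\bG;a,b,c,t)$ is irreducible over $\bZ$ (or $\bC$) if and only if $\bG$ is connected and not a join. This remains true when any two of the variables $a$, $b$, $c$ are identified.
\end{theorem}

Theorem~\ref{main3} is a special case of a result on tight $k$-matroids, Theorem~\ref{thm:tight}. The case $k=2$ concerns even delta-matroids, and embedded graphs arise when $k=3$.

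\medskip
Two recent papers are close to this one. Goodall, Jouve and Sereni~\cite{GJS}, building on~\cite{BCCP}, obtained the theorems of~\cite{MdMN,EGMNV} by restricting factors to the hyperbola $(x-1)(y-1)=1$. We adapt this idea in Section~\ref{sec:tutte}. Chen, Jin and Ma~\cite{CJM} used a similar argument for the two-variable interlace polynomial of a loopless graph. They also proved irreducibility, for connected looped graphs, of a version with separate variables at every vertex, and gave a family of connected looped graphs whose two-variable polynomial is reducible. In our language, these last are connected delta-matroids for which $X+Y$ divides $T(D)$. The smallest comes from a one-vertex ribbon graph of Euler genus four, so their work already implies that orientability cannot simply be omitted. Our construction for Theorem~\ref{main}(2) starts from a twist of that example. Neither paper treats the dependence on the surface.

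\section{Background and notation}

\subsection{Ribbon graphs}\label{ss:rg}

We work with embedded graphs as ribbon graphs, following the conventions of~\cite{EGMNV}. A \emph{join} is formed from two ribbon graphs by gluing a non-isolated vertex of one to a non-isolated vertex of the other, along boundary arcs that meet no edge. Let $\kappa(\bG)$ be the number of components of $\bG=(V,E)$, and let $\bc(A)$ be the number of boundary components of the ribbon subgraph $(V,A)$. Euler's formula gives $2\sigma(A)=|V|+|A|-\bc(A)$.

For an ordered partition $(A,B,C)$ of $E$, with empty parts allowed, let $\bc(A,B,C)$ be the number of boundary components after the edges of $A$ are deleted and those of $C$ are given a half-twist. We normalise the transition polynomial as
\[ Q(\bG;a,b,c,t):=\sum_{(A,B,C)}a^{|A|}b^{|B|}c^{|C|}\,t^{\bc(A,B,C)-\kappa(\bG)}.\]
The exponent of $t$ is additive over disjoint unions and joins, so $Q$ is multiplicative over both.

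\subsection{Delta-matroids}

Let $D=(E,\mathcal F)$ be a delta-matroid; see~\cite{CMNR,EGMNV} for background. We write $n=|E|$, and $r_{\min}$ and $r_{\max}$ for the least and greatest sizes of a feasible set. We also put
\[ d(A):=\min\{|A\bigtriangleup F|:F\in\mathcal F\}.\]
By~\cite[Theorem~6.6]{CMNR} (see also~\cite[Proposition~3.2]{EGMNV}), the Tutte polynomial of $D$ is
\begin{equation}\label{eq:T}
T(D)=\sum_{A\subseteq E}X^{r_{\max}-|A|+d(A)}\,Y^{|A|+d(A)-r_{\min}},
\end{equation}
and the reader may take this as its definition. The exponents are non-negative. The delta-matroid is \emph{even} if the sizes of its feasible sets have a common parity. In that case the exponents are even, so $T(D)\in\bZ[x,y]$.

A non-empty delta-matroid is \emph{connected} if it is not a direct sum of two non-empty delta-matroids. Its \emph{components} are its connected direct summands, and $T$ is multiplicative over them. The feasible sets are the minimisers of $d$, which gives the following observation.
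\begin{itemize}
\item[$(*)$] If $E$ is partitioned into non-empty sets $E_1$ and $E_2$, and $d(A)$ is a function of $A\cap E_1$ plus a function of $A\cap E_2$, then $D$ is disconnected.
\end{itemize}

The spanning quasi-trees of a ribbon graph $\bG$ are the feasible sets of a delta-matroid $D(\bG)$. We need the following facts from~\cite[Sections~5 and~6]{CMNR}. We have $R(\bG)=T(D(\bG))$ and
\begin{equation}\label{eq:d}
d(A)=\bc(A)-\kappa(\bG)=|A|+r(E)-2\sigma(A).
\end{equation}
The delta-matroid $D(\bG)$ is even if and only if $\bG$ is orientable. Provided $\bG$ has no isolated vertices, $D(\bG)$ is connected if and only if $\bG$ is connected and not a join. From \eqref{eq:T} and~\eqref{eq:d} we get
\begin{equation}\label{eq:QR}
Q(\bG;X,Y,0,XY)=X^{n-r_{\max}}Y^{r_{\min}}R(\bG).
\end{equation}

\subsection{Multimatroids}\label{ss:mm}

Multimatroids are due to Bouchet~\cite{MM1,MM2,MM3}. Fix $k\geq2$, and let $\Omega$ be a partition of a finite set $U$ into \emph{classes} of size $k$. A \emph{subtransversal} meets each class at most once. A \emph{transversal of} $I\subseteq\Omega$ consists of one element from each class in $I$. A \emph{$k$-matroid} $Z=(U,\Omega,r)$ is given by a function $r$ on subtransversals that satisfies two axioms.
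\begin{itemize}
\item[(M1)] On the subsets of any transversal of $\Omega$, $r$ is a matroid rank function.
\item[(M2)] A subtransversal $S$ that misses a class $\omega$ spans at most one element of~$\omega$.
\end{itemize}
Here $S$ \emph{spans} $z$ if $r(S+z)=r(S)$. We shall often use the matroid exchange property: if $S+p$ spans $z$ and $S$ does not, then $S+z$ spans $p$. The \emph{nullity} of $S$ is $\nu(S):=|S|-r(S)$. A subtransversal is \emph{independent} if its nullity is zero, and a \emph{circuit} is a minimal dependent subtransversal. By (M2), an independent subtransversal can be extended into any class that it misses.

For $p\in\omega$, the \emph{minor} $Z|p$ is the $k$-matroid on the classes other than $\omega$ with rank function $r(S+p)-r(p)$. So $S$ spans $z$ in $Z|p$ if and only if $S+p$ spans $z$ in $Z$.

A set $I\subseteq\Omega$ is a \emph{separator} if no circuit meets both a class in $I$ and a class outside $I$. Equivalently, $r$ is additive across $I$ and its complement. The minimal non-empty separators are the \emph{components}; we regard them as $k$-matroids by restricting $r$. If there is exactly one component, $Z$ is \emph{connected}. We call $I\subseteq\Omega$ \emph{tight} if, for every $\alpha\in I$, every transversal of $I-\alpha$ spans an element of $\alpha$. The $k$-matroid is \emph{tight} if $\Omega$ is.

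Two standard examples concern us; see~\cite{MM1,MM3,MMN}.
\begin{enumerate}
\item A delta-matroid $D$ has a 2-matroid $Z(D)$, with one class for each element. The transversals of $\Omega$ correspond to the sets $A\subseteq E$, and have nullity $d(A)$. The components of $Z(D)$ correspond to those of $D$, the tight ones corresponding to the even ones.
\item A ribbon graph $\bG$ has a tight 3-matroid $Z(\bG)$, with one class for each edge. The transversals of $\Omega$ correspond to the partitions $(A,B,C)$ of $E$, and have nullity $\bc(A,B,C)-\kappa(\bG)$.
\end{enumerate}

\section{The Tutte polynomial of a delta-matroid}\label{sec:tutte}

We first locate the factors of $T(D)$ on the hyperbola $XY=1$. Put
\[ P(X,t):=\sum_{A\subseteq E}X^{2n-2|A|}\,t^{|A|+d(A)-r_{\min}}.\]
This is the result of setting $Y=t/X$ in $X^{2n-r_{\max}-r_{\min}}T(D)$. It is monic in $X$, and $P(X,1)=(X^2+1)^n$.

\begin{lemma}\label{lem:hyp}
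Suppose that $T(D)=fg$ in $\bC[X,Y]$. Then $P=\tilde f\tilde g$, where $\tilde f,\tilde g\in\bC[X,t]$ are monic in $X$ and are obtained from $f(X,t/X)$ and $g(X,t/X)$ on multiplying by a non-zero constant and a power of $X$. If $f$ is non-constant, then $\tilde f$ has positive degree in $X$, and $f$ vanishes at $(i,-i)$ or at $(-i,i)$.
\end{lemma}

\begin{proof}
Give $X$ weight $1$ and $Y$ weight $-1$. The term of $A$ in~\eqref{eq:T} has weight $r_{\max}+r_{\min}-2|A|$. Since $d(\emptyset)=r_{\min}$ and $d(E)=n-r_{\max}$, the part of $T(D)$ of highest weight is $X^{r_{\max}+r_{\min}}$, and the part of lowest weight is $Y^{2n-r_{\max}-r_{\min}}$. Extreme parts multiply. Hence, after rescaling $f$ and $g$, the extreme parts of $f$ are $X^p$ and $\lambda Y^q$ for some $p,q\geq0$ and $\lambda\neq0$.

The polynomial $\tilde f:=X^qf(X,t/X)$ is monic of degree $p+q$ in $X$. Defining $\tilde g$ in the same way gives $P=\tilde f\tilde g$. If $p+q=0$, then $f$ equals its part of highest weight and is constant. Otherwise $\tilde f(X,1)$ is a non-constant divisor of $(X^2+1)^n$, so it vanishes at $i$ or $-i$.
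\end{proof}

\begin{definition}
For a delta-matroid $D$, let $\theta(D):=\sum_{A\subseteq E}(-1)^{|A|}d(A)$.
\end{definition}

For an even delta-matroid with at least two elements, $\theta(D)$ is, up to sign, twice the beta invariant of~\cite{EGMNV}.

\begin{proposition}\label{prop:crit}
If $D$ has at least two elements and $\theta(D)\neq0$, then $T(D)$ is irreducible over $\bC[X,Y]$ and over $\bZ[X,Y]$.
\end{proposition}

\begin{proof}
One coefficient of $T(D)$ is $1$, so it suffices to work over $\bC$. Suppose that $T(D)=fg$ with both factors non-constant, and take $\tilde f$ and $\tilde g$ from Lemma~\ref{lem:hyp}. As $n\geq2$, both $\sum_A(-1)^{|A|}$ and $\sum_A(-1)^{|A|}|A|$ vanish. Therefore
\[ \frac{\partial P}{\partial t}(\pm i,1)=(-1)^n\theta(D)\neq0.\]
It follows that $\tilde f(X,1)$ and $\tilde g(X,1)$ have no common root. Both are monic and non-constant, so we may assume that they are $(X-i)^n$ and $(X+i)^n$ respectively. Then
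\begin{equation}\label{eq:2n}
(-1)^n\theta(D)=(2i)^n\,\frac{\partial\tilde f}{\partial t}(i,1).
\end{equation}

Take $N>\deg_tP$. The polynomial $\tilde f(z^N,z)$ has the same non-zero coefficients as $\tilde f$, and is a monic factor of the monic integer polynomial $P(z^N,z)$. So the coefficients of $\tilde f$ are algebraic integers. By~\eqref{eq:2n}, the rational number $\theta(D)/2^n$ is an algebraic integer, and hence $|\theta(D)|\geq2^n$.

On the other hand, fix $e\in E$ and pair each set $A\subseteq E-e$ with $A+e$. Since $|d(A)-d(A+e)|\leq1$, we get $|\theta(D)|\leq2^{n-1}$, a contradiction.
\end{proof}

\section{The beta invariant}

This section contains two non-vanishing results. The first is special to the Klein bottle, and the second holds for all $k$-matroids.

\subsection{The Klein bottle}

Crapo's beta invariant of a matroid $M$ is
\[ \beta(M):=(-1)^{r(M)}\sum_{A\subseteq E(M)}(-1)^{|A|}r_M(A).\]
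It is non-negative, and it is positive if $M$ is connected and has at least two elements~\cite{Crapo}. In the Klein bottle, $\theta$ turns out to be a sum of three such invariants, all with the same sign.

\begin{theorem}\label{thm:klein}
Let $\bG$ be a graph embedded in the Klein bottle that is not a join. Then $\theta(D(\bG))\neq0$.
\end{theorem}

\begin{proof}
Note that $\bG$ has at least two edges. The cores of two disjoint M\"obius bands form a basis $\mathbf e_1,\mathbf e_2$ for the first homology of the Klein bottle over $\bF_2$. In this basis the intersection form is the dot product on $\bF_2^2$. Taking homology classes gives a linear map from the cycle space of $\bG$ to $\bF_2^2$, which is surjective because the embedding is cellular. Extend it to a linear map $\phi:\bF_2^E\to\bF_2^2$. For $A\subseteq E$, let $H_A$ be the image of the cycle space of $(V,A)$.

The Euler genus of a compact surface is the rank of its intersection form over $\bF_2$. Thus $\gamma(A)$ is the rank of the dot product restricted to $H_A$. Writing $\pi_1$ and $\pi_2$ for the coordinate projections, we claim that
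\begin{equation}\label{eq:gamma}
\gamma(A)=2\dim H_A-\dim\pi_1(H_A)-\dim\pi_2(H_A).
\end{equation}
Indeed, on the five subspaces $0$, $\langle\mathbf e_1\rangle$, $\langle\mathbf e_2\rangle$, $\langle\mathbf e_1+\mathbf e_2\rangle$ and $\bF_2^2$, both sides take the values $0,1,1,0,2$.

Let $J=\{z_1,z_2\}$ consist of two new elements. Define a binary matroid $M$ on $E\cup J$ by the following vectors in $\bF_2^V\oplus\bF_2^2$. An edge $e$ with ends $u$ and $v$ is represented by $(u+v,\phi(e))$, and $z_j$ is represented by $(0,\mathbf e_j)$. The span of $A\subseteq E$ meets $0\oplus\bF_2^2$ in $0\oplus H_A$, and its projection to $\bF_2^V$ has dimension $r(A)$. Hence
\begin{align*}
r_M(A)&=r(A)+\dim H_A, & r_M(A+z_1)&=r(A)+1+\dim\pi_2(H_A),\\
r_M(A\cup J)&=r(A)+2, & r_M(A+z_2)&=r(A)+1+\dim\pi_1(H_A).
\end{align*}
Combining these with~\eqref{eq:gamma} gives
\begin{equation}\label{eq:sigma}
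2\sigma(A)=r_{M\ba J}(A)+r_{M/J}(A)+\sum_{K\subseteq J}(-1)^{|K|}r_M(A\cup K).
\end{equation}
The matroids $M\ba J$, $M/J$ and $M$ have ranks $r(E)+2$, $r(E)$ and $r(E)+2$, all of the same parity. Multiply~\eqref{eq:sigma} by $(-1)^{|A|}$, sum over $A$, and use~\eqref{eq:d}. The result is
\[ (-1)^{r(E)+1}\theta(D(\bG))=\beta(M\ba J)+\beta(M/J)+\beta(M).\]

It remains to show that $M$ is connected. Suppose that $M=M_1\oplus M_2$ with both summands non-empty. Since $J$ is independent and $E$ spans $M$, neither summand lies inside $J$. So the summands partition $E$ into non-empty sets $E_1$ and $E_2$. Every term on the right of~\eqref{eq:sigma} is a function of $A\cap E_1$ plus a function of $A\cap E_2$, and by~\eqref{eq:d} so is $d(A)$. By $(*)$, $D(\bG)$ is disconnected, contrary to the assumption that $\bG$ is not a join.
\end{proof}

\begin{remark}
Theorem~\ref{thm:klein} does not extend to all delta-matroids with $r_{\max}-r_{\min}=2$. The subsets of $\{1,2,3,4\}$ other than $\emptyset$, $\{1\}$, $\{1,3,4\}$ and $\{1,2,3,4\}$ form a connected delta-matroid whose Tutte polynomial is divisible by $(X+Y)^2$.
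\end{remark}

\subsection{Counting tight components}

For a $k$-matroid $Z$, define
\[ m(Z;s):=\sum_{T}(s-k+1)^{\nu(T)},\]
where the sum is over the transversals of $\Omega$. This is a shift of the unweighted transition polynomial of~\cite{BH}. We shall determine its order of vanishing at $s=0$. Special cases are known from work on interlace polynomials~\cite{ABS,Traldi}, isotropic systems~\cite{Bou91} and even delta-matroids~\cite[Theorem~4.7]{EGMNV}. Theorem~\ref{main2} needs the result for arbitrary delta-matroids, where neither tightness nor a matrix representation is available.

\begin{lemma}\label{lem:sep}
The tight sets of a $k$-matroid are exactly the unions of tight components.
\end{lemma}

\begin{proof}
Whether a subtransversal spans $z$ depends only on its elements in the component of $z$. So a separator is tight if and only if all the components in it are. It remains to prove that a tight set $I$ is a separator.

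Suppose that a circuit $C$ meets classes both inside and outside $I$. Its part inside $I$ is independent, and so extends to an independent transversal $B$ of $I$. Choose $p\in B\cap C$, lying in the class $\alpha$. By tightness, $B-p$ spans some $q\in\alpha$, and $q\neq p$ since $B$ is independent. The subtransversal $(B\cup C)-p$ then spans both $p$ and $q$, contradicting (M2).
\end{proof}

\begin{lemma}\label{lem:two}
Let $Z$ be a connected $k$-matroid, and let $p$ and $q$ be distinct elements of a class $\omega$. Let $I$ and $J$ be non-empty tight sets of $Z|p$ and $Z|q$ respectively. Then the following hold.
\begin{enumerate}
\item Some transversal of $I$ spans $p$ in $Z$.
\item $I\cap J\neq\emptyset$.
\item $J\setminus I$ is tight in $Z|p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep}, $I$ is not tight in $Z$. So there are $\alpha\in I$ and a transversal $S$ of $I-\alpha$ that spans no element of $\alpha$ in $Z$. But $S+p$ spans some $z\in\alpha$, and so $S+z$ spans $p$. This proves~(1).

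Let $T$ be a transversal of $I$ that spans $p$. By symmetry, some transversal of $J$ spans $q$. If $I$ and $J$ were disjoint, the union of these two transversals would contradict (M2). This proves~(2).

For~(3), take $\alpha\in J\setminus I$ and a transversal $S$ of $(J\setminus I)-\alpha$. The set $S\cup T$ contains a transversal of $J-\alpha$, so $(S\cup T)+q$ spans some $z\in\alpha$. If $S\cup T$ did not span $z$, then $(S\cup T)+z$ would span $q$ as well as $p$. Hence $S\cup T$ spans $z$ in $Z$, and so also in $Z|p$. Now $I$ is a separator of $Z|p$ and $\alpha\notin I$. Therefore $S$ alone spans $z$ in $Z|p$.
\end{proof}

The first part of the next lemma is due to Bouchet~\cite{MM3}. We include a proof, as it is now very short.

\begin{lemma}\label{lem:chain}
Let $\omega$ be a class of a connected $k$-matroid $Z$ with at least two classes.
\begin{enumerate}
\item If $Z$ is tight, then $Z|p$ is connected for some $p\in\omega$.
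\item If $Z$ is not tight, then $Z|p$ has no tight component for some $p\in\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z$ is tight, so that its minors are tight too. Suppose also that $Z|p$ and $Z|q$ are both disconnected, where $p,q\in\omega$ are distinct. Partition $\Omega-\omega$ into non-empty tight sets $I_1,I_2$ of $Z|p$, and also into non-empty tight sets $J_1,J_2$ of $Z|q$. By Lemma~\ref{lem:two}, the set $J_1\setminus I_1=J_1\cap I_2$ is non-empty and tight in $Z|p$. It is disjoint from $J_2$, contrary to Lemma~\ref{lem:two}(2). This proves~(1).

For~(2), suppose that $Z|p$ has a tight component for every $p\in\omega$. We show that $Z$ is tight. Let $I_p$ be the union of the tight components of $Z|p$. For $q\neq p$, Lemma~\ref{lem:two}(3) says that $I_q\setminus I_p$ is tight in $Z|p$. It is therefore contained in $I_p$, and so is empty. Thus all the sets $I_p$ are equal to a single set $I$.

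We claim that every transversal of $I$ spans an element of $\omega$. At least one does, by Lemma~\ref{lem:two}(1). So it is enough to prove the following: if $S$ is a transversal of $I-\alpha$, and $S+z$ spans $p_0\in\omega$ for one $z\in\alpha$, then $S+z'$ spans an element of $\omega$ for every $z'\in\alpha$.

This is clear if $S$ spans $p_0$. Otherwise $S+p_0$ spans $z$, and $S$ does not span $z$. Applying (M2) to $S+p_0$, we see that $S$ spans no element of $\alpha$. For each $p\in\omega$, the set $I$ is tight in $Z|p$, so $S+p$ spans some $\pi(p)\in\alpha$. By exchange, $S+\pi(p)$ spans $p$. Now (M2) shows that $\pi:\omega\to\alpha$ is injective, and hence bijective. So $S+z'$ spans $\pi^{-1}(z')$, and the claim follows.

The claim, together with the tightness of $I$ in every $Z|p$, says that $I+\omega$ is tight in $Z$. As $Z$ is connected, Lemma~\ref{lem:sep} gives $I+\omega=\Omega$.
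\end{proof}

\begin{theorem}\label{thm:order}
For every $k$-matroid $Z$, the polynomial $m(Z;s)$ has non-negative coefficients, and its order of vanishing at $s=0$ is the number of tight components of $Z$.
\end{theorem}

\begin{proof}
We use induction on the number of classes. Since $m$ is multiplicative over components, we may assume that $Z$ is connected. If there is one class, then $m(Z;s)=s$ when $Z$ is tight, and $m(Z;s)=k$ when it is not.

Suppose that there are at least two classes, and let $\omega$ be one of them. No element of $\omega$ has rank zero, since otherwise $\{\omega\}$ would be tight, and hence a separator. Consequently
\[ m(Z;s)=\sum_{p\in\omega}m(Z|p;s).\]
By induction the summands have non-negative coefficients, so the order of the sum is the least of their orders. If $Z$ is tight, then each $Z|p$ is tight and non-empty, and by Lemma~\ref{lem:chain}(1) the least order is one. If $Z$ is not tight, then by Lemma~\ref{lem:chain}(2) it is zero.
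\end{proof}

\begin{corollary}\label{cor:delta}
Let $D$ be a delta-matroid.
\begin{enumerate}
\item If $D$ is even and connected, then $\theta(D)\neq0$.
\item If $D$ has no even component, then $T(D)$ is non-zero at $X=Y=i$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $m(Z(D);s)=\sum_A(s-1)^{d(A)}$. If $D$ is even, then $d(A)$ has the parity of $|A|+r_{\min}$, so the coefficient of $s$ is $(-1)^{r_{\min}+1}\theta(D)$. For any $D$, Equation~\eqref{eq:T} shows that the value of $T(D)$ at $X=Y=i$ is $i^{r_{\max}-r_{\min}}m(Z(D);0)$. Both parts now follow from Theorem~\ref{thm:order}.
\end{proof}

\section{Irreducibility of $T(D)$ and $Q(Z)$}

We can now prove the positive results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
If $\bG$ is a join, then $R(\bG)$ is the product of two non-constant ribbon graph polynomials. If it is not, then $D(\bG)$ is connected. We have $\theta(D(\bG))\neq0$, by Corollary~\ref{cor:delta}(1) in an orientable surface and by Theorem~\ref{thm:klein} in the Klein bottle. Now apply Proposition~\ref{prop:crit}.
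\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $D_j$ has one element, then $T(D_j)$ is $x$ or $y$. Otherwise $T(D_j)$ is irreducible even over $\bC[X,Y]$, by Corollary~\ref{cor:delta}(1) and Proposition~\ref{prop:crit}.

Let $D'$ be the direct sum of the components that are not even, so that $T(D)=T(D_1)\cdots T(D_s)\,T(D')$. Suppose that a non-constant $f\in\bC[x,y]$ divides $T(D')$. By Lemma~\ref{lem:hyp}, $f$ vanishes at one of the points $(X,Y)=\pm(i,-i)$, that is, at $x=y=0$. Then $f$ also vanishes at $X=Y=i$, and so does $T(D')$. This contradicts Corollary~\ref{cor:delta}(2).

The ring $\bC[X,Y]$ is a free $\bC[x,y]$-module with basis $1,X,Y,XY$. An element of $\bC[x,y]$ divides a polynomial exactly when it divides all four coordinates. We have just shown that the coordinates of $T(D')$ have no common factor. Hence those of $T(D)$ have greatest common divisor $T(D_1)\cdots T(D_s)$.
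\end{proof}

We turn to transition polynomials. Let $Z$ be a $k$-matroid, and let $\chi$ be a colouring of $U$ with colours $1,\ldots,\ell$. Put $\mathbf a=(a_1,\ldots,a_\ell)$ and
\[ Q(Z;\mathbf a,t):=\sum_T t^{\nu(T)}\prod_{z\in T}a_{\chi(z)},\]
where the sum is over the transversals of $\Omega$.

\begin{theorem}\label{thm:tight}
Let $Z$ be a non-empty tight $k$-matroid, coloured so that the elements of colour $1$ form a transversal $T_1$ of $\Omega$. Then $Q(Z;\mathbf a,t)$ is irreducible over $\bZ$ (or $\bC$) if and only if $Z$ is connected.
\end{theorem}

\begin{proof}
The polynomial is multiplicative over components, so we need only consider a connected $Z$. The coefficient of $a_1^{|\Omega|}$ is $t^{\nu(T_1)}$. In particular $Q$ is primitive, and it suffices to work over $\bC$.

We use an observation of Brijder and Hoogeboom~\cite[Theorem~7]{BH}. Give the elements arbitrary weights $w_z$, and add $\lambda$ to every weight in one class $\omega$. By tightness, $\sum_Tt^{\nu(T)}\prod_{z\in T}w_z$ changes by
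\[ \lambda\,(t+k-1)\sum_St^{\nu(S)}\prod_{z\in S}w_z,\]
where $S$ runs over the transversals of $\Omega-\omega$. Doing this for each class in turn, and writing $\mathbf 1=(1,\ldots,1)$, we obtain
\begin{equation}\label{eq:shift}
Q(Z;\mathbf a+\lambda\mathbf 1,1-k)=Q(Z;\mathbf a,1-k).
\end{equation}
This polynomial is non-zero, because $(1-k)^{\nu(T_1)}\neq0$.

Let $f$ be a non-constant factor of $Q$. Like $Q$, it is homogeneous in $\mathbf a$. If its degree in $\mathbf a$ were zero, it would divide $t^{\nu(T_1)}$, and so $t$ would divide $Q$. This is impossible, as $Z$ has an independent transversal. So $f$ has positive degree in $\mathbf a$. By~\eqref{eq:shift}, $f(\mathbf a+\lambda\mathbf 1,1-k)$ divides a non-zero polynomial that does not involve $\lambda$, so it does not involve $\lambda$ either. Therefore
\[ f(\mathbf 1,1-k)=f(\mathbf 0,1-k)=0.\]

If $Q$ were a product of two non-constant factors, it would follow that $Q(Z;\mathbf 1,t)=m(Z;t+k-1)$ has a multiple root at $t=1-k$. By Theorem~\ref{thm:order}, this root is simple.
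\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Disjoint unions and joins give reducible polynomials. Suppose that $\bG$ is neither, so that $D(\bG)$ is connected. The nullity of $Z(\bG)$ is additive across any separator, and on the transversals with no twisted edge it agrees with $d$. By $(*)$, $Z(\bG)$ is connected. Colour the elements of $Z(\bG)$ by their variables $a$, $b$ and $c$. Even when two of these are identified, one colour class is a transversal, and Theorem~\ref{thm:tight} applies.
\end{proof}

\section{Reducibility in the remaining surfaces}

It remains to prove Theorem~\ref{main}(2). For a connected ribbon graph $\bG$, write
\[ W(\bG):=Q(\bG;a,b,0,t)=\sum_{B\subseteq E}a^{|E\setminus B|}b^{|B|}t^{\bc(B)-1}.\]
We use two edge replacements. Their effect on $W$ is an instance of the tensor product formula (see~\cite{MNT}), but we derive it directly.

Regard an edge $e$ as a rectangle with two \emph{ends}, where it meets vertices, and two \emph{sides}. The boundary of a spanning ribbon subgraph follows the sides if $e$ is present and the ends if $e$ is absent. Suppose that $e$ is replaced by new edges and vertices, attached to the rest of the graph only along the ends of $e$. A set $B$ of new edges contributes to the boundary some number $c(B)$ of closed curves, together with two arcs that pair up the four corners of $e$. We say that $B$ \emph{acts as present} if the arcs pair the corners as the sides do, and \emph{acts as absent} if they pair them as the ends do. In both of our replacements, every $B$ does one or the other.

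\medskip
\noindent\textbf{The Wheatstone network.}
This is the plane graph $K_4$ with one edge removed, the two vertices of degree two being its \emph{terminals}. Draw it inside $e$ with one terminal on each end. The new graph is cellularly embedded in the same surface as the old one.

A set $B$ of the five new edges acts as present if it connects the terminals, and as absent otherwise. Moreover $c(B)$ is the cycle rank of $B$ plus the number of its components that contain no terminal, counting isolated vertices. Summing $a^{5-|B|}b^{|B|}t^{c(B)}$ over the sets that act as absent, and then over those that act as present, gives
\begin{align*}
a'&=t^2a^5+5ta^4b+8a^3b^2+2ta^2b^3,\\
b'&=2ta^3b^2+8a^2b^3+5tab^4+t^2b^5.
\end{align*}
Let $\Phi$ be the substitution $(a,b)\mapsto(a',b')$. Replacing every edge of $\bG$ by the network therefore changes $W(\bG)$ to $W(\bG)\circ\Phi$. The essential fact is that
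\begin{equation}\label{eq:h}
a'+b'=(a+b)\,h,
\end{equation}
where
\[ h=t^2(a^4-a^3b+a^2b^2-ab^3+b^4)+5tab(a^2-ab+b^2)+(8+2t)a^2b^2.\]

The ribbon graph consisting of one vertex and one twisted loop has $W=a+b$. Let $\bP$ be the result of replacing its edge by the network. Then $\bP$ is embedded in the projective plane, its underlying graph is a triangle with two edges doubled, and $\bc(B)=1+c(B)$ for every set $B$ of its edges. We have $W(\bP)=(a+b)h$, or equivalently
\[ R(\bP)=(X+Y)(X^4-X^3Y+X^2Y^2-XY^3+Y^4+5X^2-3XY+5Y^2+8).\]
The delta-matroid of $\bP$ is a twist of that of the five-vertex example in~\cite{CJM}.

\medskip
\noindent\textbf{Crossing bundles.}
This replacement is a ribbon graph version of the addition of twin vertices in~\cite{CJM}. Replace $e$ by $\mu\geq1$ copies of itself, none twisted relative to $e$. Attach them in one order along the first end and in the reverse order along the second, so that every two of them cross.

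Suppose that $j$ of the copies are present. They divide the two ends into arcs $L_0,\ldots,L_j$ and $L'_0,\ldots,L'_j$. Number these so that the $l$th copy lies between $L_{l-1}$ and $L_l$, and between $L'_{l-1}$ and $L'_l$. The sides of this copy join $L_{l-1}$ to $L'_l$ and $L'_{l-1}$ to $L_l$, whereas the sides of $e$ joined $L_0$ to $L'_j$ and $L'_0$ to $L_j$. So the boundary consists of just the two arcs $L_0L'_1L_2\cdots$ and $L'_0L_1L'_2\cdots$. There are no closed curves, and the $j$ copies act as present if $j$ is odd and as absent if $j$ is even. In particular, the replacement multiplies the value of $W$ at $(a,b)=(1,-1)$ by $2^{\mu-1}$.

\begin{lemma}\label{lem:seed}
For every positive integer $g\neq2$ there is a non-orientable ribbon graph $\bG$ of Euler genus $g$, with a loopless $2$-connected underlying graph, such that $a+b$ divides $W(\bG)$.
\end{lemma}

\begin{proof}
Form $\bG$ from $\bP$ by replacing each edge $e$ with a crossing bundle of size $\mu_e\geq1$. Then $W(\bG)$ is homogeneous in $a$ and $b$ and vanishes at $(1,-1)$, so $a+b$ divides it. The underlying graph is a triangle with parallel edges added. As $\bG$ contains a copy of $\bP$, it is non-orientable.

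Let $O=\{e:\mu_e\text{ is odd}\}$. Then $\bG$ has three vertices and $1+c(O)$ boundary components, so its Euler genus is
\[ \sum_e\mu_e-2-c(O).\]
If $g$ is odd, take one $\mu_e$ equal to $g$ and the others equal to $1$. Then $c(O)=2$ and the Euler genus is $g$. If $g\geq4$ is even, take $\mu_e=1$ on the edges of a triangle of the Wheatstone network, and give the other two edges the values $2$ and $g-2$. Then $c(O)=1$ and the Euler genus is again $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The surface $\Sigma$ is non-orientable and has Euler genus $g\neq2$. Let $\bG_0$ be the ribbon graph given by Lemma~\ref{lem:seed}, and write $W(\bG_0)=(a+b)F$. Obtain $\bG_{j+1}$ from $\bG_j$ by replacing every edge with the Wheatstone network. For $j\geq1$, the graph $\bG_j$ is simple, 2-connected and embedded in $\Sigma$. Applying~\eqref{eq:h} repeatedly gives
\[ W(\bG_j)=W(\bG_0)\circ\Phi^j=(a+b)\,(F\circ\Phi^j)\prod_{l=0}^{j-1}(h\circ\Phi^l).\]

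Each of these $j+2$ factors has integer coefficients and is homogeneous of positive degree in $a$ and $b$. At $t=1$ their product is a power of $a+b$, so each of them vanishes at $(a,b,t)=(i,-i,1)$. Now substitute $(a,b,t)=(X,Y,XY)$. Each factor becomes a non-zero polynomial that vanishes at $(i,-i)$, and so it has a non-constant irreducible factor other than $X$ and $Y$. By~\eqref{eq:QR}, $R(\bG_j)$ has at least $j+2$ non-constant irreducible factors over $\bZ[X,Y]$, counted with multiplicity. Taking $j=m$ completes the proof.
\end{proof}

In the surfaces of Theorem~\ref{main}(2), the condition $\theta(D(\bG))\neq0$ is still sufficient for irreducibility, by Proposition~\ref{prop:crit}. We do not have a structural description of the individual graphs in these surfaces for which $R(\bG)$ is irreducible.

\end{document}
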